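\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\thesubsection}{\arabic{subsection}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rL}{\mathbf L}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\od}{\mathrm{OD}}
\newcommand{\dP}{\mathbb P}
\newcommand{\cM}{\mathfrak M}
\newcommand{\om}{\omega}
\newcommand{\bn}{\omega^\omega}
\newcommand{\dn}{2^\omega}
\newcommand{\str}{\omega^{<\omega}}
\newcommand{\Eo}{\mathrel{\mathsf E_0}}
\newcommand{\eko}[1]{[#1]_{\mathsf E_0}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ip}{\varPi^1_2}
\newcommand{\is}{\varSigma^1_2}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title{A definable $\mathsf E_0$ class without definable elements\\
by eventually different forcing}
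\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kanovei and Lyubetsky that, in a generic extension $\rL[x]$, the $\mathsf E_0$-class of the real $x$ can be $\ip$ and yet have no ordinal-definable member. The forcing has finite conditions. It adds a real eventually different from each term of a definable sequence of Cohen reals.
\end{abstract}

\subsection{Introduction}

A finite $\od$ (ordinal-definable) set of reals consists of $\od$ reals, since its members can be listed in increasing order. An uncountable $\od$ set of reals may have no $\od$ member at all. The intermediate case was raised on \emph{Mathoverflow} in 2010.\footnote{\texttt{http://mathoverflow.net/questions/17608}.}
\begin{quotation}
\noindent\emph{Must a non-empty countable $\od$ set of reals have an $\od$ member?}
\end{quotation}
Kanovei and Lyubetsky \cite{kl:cds}, confirming a conjecture of Enayat, obtained a counterexample from a product of copies of Jensen's forcing \cite{jen}. In \cite{kl} they showed that a counterexample can be a single $\mathsf E_0$-class.\footnote{For $x,y$ in $\dn$, or in $\bn$, $x\Eo y$ means that $\{n:x(n)\ne y(n)\}$ is finite.} That paper also reports an unpublished model of Zapletal with an $\od$ class of this kind.

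Our purpose is to give a simpler proof of the main result of \cite{kl}.

\begin{theorem}[Kanovei and Lyubetsky]\label{mt}
There is a generic extension $\rL[x]$ of $\rL$ by a real $x\in\dn$ in which the class $\eko x$ is a lightface $\ip$ set and has no $\od$ elements.
\end{theorem}

The proof in \cite{kl} builds an invariant form of Jensen's forcing out of Silver trees. Each of its $\om_1$ layers comes from a generic fusion of splitting systems over the earlier layers. One shows that the new trees preserve pre-dense sets and exclude unwanted reals, and then uses condensation to obtain the CCC and to identify the generic reals. The construction is reworked in \cite{kl:lev} and adapted to $\mathsf E_0$-large trees in \cite{gkl}. All the earlier proofs known to us follow this plan.

The proof below has no trees, fusion, preservation of pre-dense sets, or $\diamondsuit$-style reflection. The only object built by transfinite induction is a $\is$ set $C\subseteq\bn$ of Cohen reals over larger and larger countable levels of $\rL$. We add a real $g$ eventually different from all members of $C$, by the obvious $\sigma$-centered forcing. One density argument (Theorem~\ref{key}) shows that, up to finite changes, $g$ is the only such real in $\rL[g]$. The graph of $g$ is the required $x$.

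The ingredients are classical. The forcing is the eventually different forcing of Miller \cite{mil} with side conditions restricted to $C$. It is a form of the almost disjoint forcing which Jensen and Solovay \cite{js} used to obtain a nonconstructible $\ip$ singleton. The set $C$ is a definable instance of the strongly Luzin sets of Todor\v cevi\'c \cite{tod} (see also \cite{krs}). Securing definability by choosing the least generic object over the least suitable model is Jensen's device \cite{jen}, and the symmetry argument of Lemma~\ref{sym} is essentially that of \cite{kl}. The proof of Theorem~\ref{key} resembles the proof that Hechler's generic almost disjoint family \cite{hec} is maximal. Its conclusion has analogues for Magidor forcing \cite{fuchs} and for Mathias forcing with a Ramsey ultrafilter \cite[Theorem 3.1]{wel}. What appears to be new is that the eventually different real over $C$ is unique modulo $\mathsf E_0$. No result of these papers is assumed. We use only textbook facts about forcing and $\rL$, as in \cite{jech}.

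\begin{remark}
Our extension preserves cardinals, as does the one in \cite{kl}. Tree forcings of Jensen's type can also make the real minimal over $\rL$, as in \cite{jen,kl:lev}. Minimality is not part of Theorem~\ref{mt}, and it fails here, because $g$ reduced modulo $2$ is a Cohen real over $\rL$.
\end{remark}

\subsection{A definable sequence of Cohen reals}

Elements of $\str$ are called \emph{strings}, and $\lh s$ is the length of a string $s$. Let $\ZFC^-$ be $\ZFC$ without the power set axiom. Tuples of strings are ordered by coordinatewise extension. A tuple $\ang{d_1,\dots,d_r}$ of reals in $\bn$ is \emph{Cohen generic} over a transitive model $\cM$ of $\ZFC^-$ if every dense set $W\subseteq(\str)^r$ in $\cM$ contains a tuple $\ang{u_1,\dots,u_r}$ with $u_i\subset d_i$ for all $i$.

Recall that in $\rL$ the hereditarily countable sets are exactly the elements of $\rL_{\om_1}$, and $\rL_\gamma\models\ZFC^-$ for unboundedly many $\gamma<\om_1$.

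\begin{definition}[in $\rL$]\label{dC}
We define $\cM_\xi$ and $c_\xi$ by induction on $\xi<\om_1$. Let $\cM_\xi$ be the least level $\rL_\gamma$ which satisfies $\ZFC^-$ and contains every $c_\eta$, $\eta<\xi$. This level is countable. Let $c_\xi\in\bn$ be the $\le_{\rL}$-least real Cohen generic over $\cM_\xi$. Put $C=\{c_\xi:\xi<\om_1\}$.
\end{definition}

\begin{lemma}[in $\rL$]\label{coh}
{\rm(i)} Every hereditarily countable set belongs to some $\cM_\xi$.

{\rm(ii)} Every tuple $\ang{d_1,\dots,d_r}$ of distinct reals in $C\smallsetminus\cM_\xi$ is Cohen generic over $\cM_\xi$.
\end{lemma}

\begin{proof}
(i) If $\xi<\eta$ then $c_\xi\in\cM_\eta\smallsetminus\cM_\xi$. So the levels $\cM_\xi$ strictly increase, and their union is $\rL_{\om_1}$.

(ii) This is the usual product argument, by induction on $r$. We may assume that $d_i=c_{\xi_i}$ with $\xi\le\xi_1<\dots<\xi_r$. Let $W\in\cM_\xi$ be dense. The set of strings $v$ such that $\ang{u_1,\dots,u_{r-1},v}\in W$ for some $u_i\subset d_i$ belongs to $\cM_{\xi_r}$, and it is dense by the inductive hypothesis. Hence it contains an initial segment of $d_r$.
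\end{proof}

\begin{lemma}\label{sig}
The set $C$ is $\is$ in every generic extension of $\rL$ that preserves $\om_1$.
\end{lemma}

\begin{proof}
A transitive model $N$ of $\ZFC^-+(\mathbf V=\rL)$ is a level of $\rL$, and so an initial segment of $\le_{\rL}$. It computes correctly the smaller levels, the order $\le_{\rL}$, satisfaction, and Cohen genericity. Thus the statement that a sequence $\ang{\cM_\eta,c_\eta}_{\eta\le\xi}\in N$ obeys the recursion of Definition~\ref{dC} is absolute for $N$. Each countable initial part of the true sequence lies in some countable $N$ of this kind.

Therefore $c\in C$ iff some countable transitive model of $\ZFC^-+(\mathbf V=\rL)$ contains $c$ and satisfies ``$c$ is the last real of a sequence obeying the recursion''. Code the model by a relation on $\om$. Wellfoundedness of the code is $\varPi^1_1$ and the other requirements are $\varDelta^1_1$, so this is a $\is$ definition without parameters.
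\end{proof}

\subsection{Eventually different forcing}

Reals $y,c\in\bn$ are \emph{eventually different} if $y(n)=c(n)$ for only finitely many $n$.

\begin{definition}[in $\rL$]\label{dP}
Let $\dP$ consist of all pairs $\ang{s,a}$, where $s\in\str$ and $a\subseteq C$ is finite. We write $\ang{t,b}\le\ang{s,a}$, and call $\ang{t,b}$ \emph{stronger}, if $s\subseteq t$, $a\subseteq b$, and
\[
t(j)\ne e(j)\quad\text{whenever } e\in a \text{ and } \lh s\le j<\lh t .
\]
For a generic filter $G\subseteq\dP$ let $g=\bigcup\{s:\ang{s,a}\in G\}$, and let $\dot g$ be the canonical name for $g$.
\end{definition}

Conditions $\ang{s,a}$ and $\ang{s,b}$ with the same string have the common extension $\ang{s,a\cup b}$. Hence $\dP$ is $\sigma$-centered, so it satisfies the CCC and preserves cardinals.

\begin{lemma}\label{gen}
If $G$ is $\dP$-generic over $\rL$, then $g\in\bn$, $g$ is eventually different from every $c\in C$, and $\rL[G]=\rL[g]$.
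\end{lemma}

\begin{proof}
A condition $\ang{s,a}$ forbids only finitely many values at each place, so $s$ can be made as long as we wish. Any $c\in C$ can be added to $a$. The first two claims follow by density.

Let $G'\in\rL[g]$ be the set of all $\ang{s,a}\in\dP$ such that $s\subset g$ and $g(j)\ne e(j)$ for all $e\in a$ and $j\ge\lh s$. Then $G\subseteq G'$, and any two members of $G'$ are compatible. As $G$ is generic, $G=G'$.
\end{proof}

\subsection{Forcing a real to meet a member of $C$}

Suppose that a condition forces $\dot y(n)=k$ and $\dot g(n)\ne k$. A Cohen real can then take the value $k$ at $n$ without colliding with $\dot g$. The next theorem rests on this observation. It takes the place of Theorem 5.5 in \cite{kl}.

\begin{theorem}[in $\rL$]\label{key}
Suppose that $\dP$ forces that $\dot y\in\bn$ and $\dot y(n)\ne\dot g(n)$ for infinitely many $n$. Then there is $c\in C$ such that $\dP$ forces that $\dot y(n)=c(n)$ for infinitely many $n$.
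\end{theorem}

\begin{proof}
Call a triple $\ang{q,n,k}$ \emph{good} if $q=\ang{v,b}\in\dP$, $n<\lh v$, $k\ne v(n)$, and $q$ forces $\dot y(n)=k$. For each $\ell<\om$, the conditions occurring in good triples with $n\ge\ell$ form a dense set. This dense set includes a maximal antichain, which is countable by the CCC. So there is a countable set $R$ of good triples such that
\begin{itemize}
\item[$(*)$] for all $p\in\dP$ and $\ell<\om$ there is $\ang{q,n,k}\in R$ with $n\ge\ell$ and $q$ compatible with $p$.
\end{itemize}
The set $R$ is hereditarily countable, so $R\in\cM_\xi$ for some $\xi$ by Lemma~\ref{coh}(i). We show that $c=c_\xi$ works.

Fix $\ang{s,a}\in\dP$ and $m<\om$. We need a stronger condition which forces $\dot y(n)=c(n)$ for some $n\ge m$. We may assume that $c\in a$. Let $a_0=a\cap\cM_\xi$, and list $a\smallsetminus\cM_\xi$ without repetition as $d_1,\dots,d_r$, with $d_1=c$.

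Let $W$ be the set of all tuples $\ang{u_1,\dots,u_r}$ of strings for which there are a string $t$ and a triple $\ang{q,n,k}\in R$, $q=\ang{v,b}$, such that
\begin{itemize}
\item[(1)] $\ang{t,a_0\cup b}\le q$ and $\ang{t,a_0\cup b}\le\ang{s,a_0}$;
\item[(2)] for every $i$, $\lh u_i=\lh t$, and $u_i(j)\ne t(j)$ whenever $\lh s\le j<\lh t$;
\item[(3)] $n\ge m$ and $u_1(n)=k$.
\end{itemize}
Here $\le$ stands for the explicit formula in Definition~\ref{dP}. Thus the definition of $W$ mentions neither $C$ nor the forcing relation. It is absolute for $\cM_\xi$, and its parameters $R,s,a_0,m,r$ lie in $\cM_\xi$. Hence $W\in\cM_\xi$.

\emph{We claim that $W$ is dense.} Take any strings $u_1,\dots,u_r$. We may assume that they have a common length $\ell\ge\max\{m,\lh s\}$. Extend $s$ to a string $s'$ of length $\ell$, choosing each new value $s'(j)$ different from all $u_i(j)$ and from all $e(j)$, $e\in a_0$. Then $\ang{s',a_0}\le\ang{s,a_0}$. By $(*)$ there is $\ang{q,n,k}\in R$ such that $n\ge\ell$ and $q=\ang{v,b}$ is compatible with $\ang{s',a_0}$. A common extension can be taken in the form $\ang{t,a_0\cup b}$, and this gives (1). As the triple is good, we have $\ell\le n<\lh t$ and $k\ne t(n)$. Now extend the strings $u_i$ to length $\lh t$, setting $u_1(n)=k$ and $u_i(j)=t(j)+1$ at all other new places. Then (3) holds. Clause (2) holds below $\ell$ because $s'\subseteq t$, and from $\ell$ on by the choice of the new values. The claim is proved.

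By Lemma~\ref{coh}(ii), $W$ contains a tuple with $u_i\subset d_i$ for all $i$. Let $t$, $q=\ang{v,b}$, $n$, $k$ witness this, and put $p=\ang{t,a\cup b}\in\dP$. Then $p\le q$ by (1). Also $p\le\ang{s,a}$, since (1) takes care of the reals in $a_0$ and (2) takes care of $d_1,\dots,d_r$. Finally, $p$ forces $\dot y(n)=k$, where $n\ge m$ and $k=c(n)$ by (3).
\end{proof}

\subsection{The model}

We identify $\om$ with $\om\times\om$ by a recursive bijection. Points of $\dn$ then become subsets of $\om\times\om$, and $z\Eo z'$ means that $z$ and $z'$ have finite symmetric difference.

\begin{definition}\label{dx}
Fix a filter $G$ which is $\dP$-generic over $\rL$, with generic real $g\in\bn$. Let $x=\{\ang{n,g(n)}:n<\om\}$, regarded as a point of $\dn$. By Lemma~\ref{gen}, $\rL[G]=\rL[g]=\rL[x]$.
\end{definition}

\begin{lemma}[compare to Lemma 7.4 in \cite{kl}]\label{only}
In $\rL[x]$, a real $z\in\dn$ belongs to $\eko x$ iff
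\begin{itemize}
\item[\rm(A)] all sections $\{k:\ang{n,k}\in z\}$ are finite, and all but finitely many of them are singletons; and
\item[\rm(B)] for every $c\in C$, the set $\{n:\ang{n,c(n)}\in z\}$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
Both properties hold for $x$ by Lemma~\ref{gen}, and both survive finite changes.

Conversely, let $z$ satisfy (A) and (B). By (A), $z$ differs finitely from the graph of some $y\in\bn\cap\rL[x]$. By (B), $y$ is eventually different from every $c\in C$. Suppose that $y(n)\ne g(n)$ for infinitely many $n$. Then $y$ has a name $\dot y$ satisfying the hypothesis of Theorem~\ref{key}: take any name for $y$, and modify it to denote $n\mapsto g(n)+1$ whenever its value is not a real differing from $g$ infinitely often. By that theorem, $y$ agrees infinitely often with some $c\in C$, a contradiction. So $y\Eo g$, and hence $z\Eo x$.
\end{proof}

\begin{lemma}[compare to Lemma 7.5 in \cite{kl}]\label{sym}
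The real $g$ is not $\od$ in $\rL[x]$.
\end{lemma}

\begin{proof}
Otherwise some condition $\ang{s,a}$ forces that $\dot g$ is the unique real satisfying a certain formula $\vartheta$ with ordinal parameters. Let $n=\lh s$, and pick $k_0\ne k_1$ outside $\{e(n):e\in a\}$. Both conditions $p_i=\ang{s^\frown k_i,a}$ are stronger than $\ang{s,a}$. Replacing $k_0$ by $k_1$ at place $n$ of the string is an order isomorphism, in $\rL$, from the conditions below $p_0$ onto those below $p_1$. So $p_0$ and $p_1$ force the same sentences with ordinal parameters. But $p_0$ forces $\exists y\in\bn\,(\vartheta(y)\land y(n)=k_0)$, while $p_1$ forces its negation.
\end{proof}

To finish, we argue in $\rL[x]$. Property (A) is arithmetical. Property (B) is $\ip$, because $C$ is $\is$ by Lemma~\ref{sig}. Hence $\eko x$ is $\ip$ by Lemma~\ref{only}. If some $z\in\eko x$ were $\od$, then so would be its finite modification $x$, and therefore $g$, contrary to Lemma~\ref{sym}.

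\hfill$\square$ ({\small Theorem~\ref{mt}})

\end{document}
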